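\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Tac}{T_{\mathrm{ac}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Volume forms in a Gauduchon class]{The volume forms of Gauduchon metrics\\ in a fixed class}
\author{Claude}
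\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, on any compact complex manifold, exactly which volume forms come from Gauduchon metrics in a given Aeppli class. This removes the unknown constant from the theorem of Sz\'ekelyhidi, Tosatti and Weinkove. In dimension at most four, and in Fujiki's class $\mathcal{C}$, we show that the total volume is the only obstruction.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected complex manifold of dimension $n\geq 2$, and volume forms are smooth and positive. If $\kappa$ is a K\"ahler metric on $M$, then Yau's theorem \cite{Ya} gives the complete list of volume forms of K\"ahler metrics in the class of $\kappa$. They are the forms $\sigma$ with
\[ \int_M\sigma=\int_M\kappa^n. \]

On a general $M$ one works instead with \emph{Gauduchon metrics}, the Hermitian metrics $\omega$ with $\de\db(\omega^{n-1})=0$. Each conformal class contains one, and only one up to scale \cite{Ga0}. Such a metric has a class $[\omega^{n-1}]$ in the Aeppli group $H^{n-1,n-1}_{\mathrm{A}}(M,\mathbb{R})$, which is the space of $\de\db$-closed real $(n-1,n-1)$ forms modulo the forms $\de\gamma+\ov{\de\gamma}$ with $\gamma$ of type $(n-2,n-1)$. Classes obtained in this way are called \emph{Gauduchon classes}.

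Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW} settled a conjecture of Gauduchon \cite{Ga} by showing that for every Gauduchon class $\fa$ and every volume form $\sigma$ there is a Gauduchon metric $\omega$ with
\begin{equation}\label{upto}
[\omega^{n-1}]=\fa,\qquad \omega^n=c\,\sigma\quad\text{for some constant } c>0.
\end{equation}
The class $\fa$ does not determine $\int_M\omega^n$. The constant $c$ is one of the unknowns of their equation, and it depends on auxiliary choices. So, unlike Yau's theorem, their result does not say which volume forms occur in $\fa$.

\begin{quest}\label{q}
For which $\fa$ and $\sigma$ is there a Gauduchon metric $\omega$ with
\begin{equation}\label{eq}
[\omega^{n-1}]=\fa,\qquad \omega^n=\sigma\,?
\end{equation}
\end{quest}

We give a complete answer in Theorem \ref{main1}. The earlier work closest to this question is the following.\\

\noindent (1) The constant in \eqref{upto} really can vary. Fu, Wang and Wu \cite{FWW} found this for balanced metrics (those with $d(\omega^{n-1})=0$) on tori. They also showed that a K\"ahler Calabi-Yau metric has the largest constant in its balanced class.\\

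\noindent (2) On K\"ahler manifolds, Xiao \cite{Xi} used cone duality to attach to a Gauduchon class the number $\fM(\fa)$ of \eqref{defM} below. There it bounds the volumes of the metrics in $\fa$ from above.\\

\noindent (3) H. Wang \cite{W1,W2} recently found the range of the constant for balanced classes on K\"ahler manifolds with $n\geq 3$. If $\int_M\sigma=1$, the range is an interval from $0$ to $\fM$, and only K\"ahler metrics attain $\fM$. For balanced classes on manifolds in Fujiki's class $\mathcal{C}$ (those bimeromorphic to K\"ahler manifolds), Wang showed that $\fM$ is the supremum of the total volumes. These proofs use Tosatti's transcendental Morse inequality \cite{To}.\\

To state our results, let $T$ be a closed positive $(1,1)$ current. We write $T\cdot\fa$ for the integral of $T$ against any representative of $\fa$. Let $\Tac$ be the absolutely continuous part of $T$, a semipositive form with $L^1$ coefficients, and put
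\[ I_\sigma(T)=\int_M\left(\frac{\Tac^n}{\sigma}\right)^{1/n}\sigma. \]

\begin{thm}\label{main1}
Let $\fa\in H^{n-1,n-1}_{\mathrm{A}}(M,\mathbb{R})$ and let $\sigma$ be a volume form. There is a Gauduchon metric solving \eqref{eq} if and only if one of the following holds:
\begin{itemize}
\item[(a)] $I_\sigma(T)<T\cdot\fa$ for every nonzero closed positive $(1,1)$ current $T$;
\item[(b)] $\fa=[\kappa^{n-1}]$ for a K\"ahler metric $\kappa$ with $\int_M\kappa^n=\int_M\sigma$.
\end{itemize}
In case {\rm (a)} no solution is K\"ahler. In case {\rm (b)} the solution is unique, and it is K\"ahler.
\end{thm}

This determines all the constants which can appear in \eqref{upto}. For a Gauduchon class $\fa$ define
\[ c_*(\fa,\sigma)=\inf_T\left(\frac{T\cdot\fa}{I_\sigma(T)}\right)^{\frac{n}{n-1}}. \]
The infimum is over the closed positive $(1,1)$ currents \emph{of positive volume}, meaning that $\int_M\Tac^n>0$. It is $+\infty$ if there are none.

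\begin{cor}\label{range}
Let $\fa$ be a Gauduchon class and $\sigma$ a volume form. Then $c_*=c_*(\fa,\sigma)$ is positive. The set of constants $c$ for which \eqref{upto} can be solved is $(0,c_*]$ if $\fa=[\kappa^{n-1}]$ for a K\"ahler metric $\kappa$, and $(0,c_*)$ otherwise.

In particular, if $M$ has no closed positive $(1,1)$ current of positive volume, then every volume form occurs in every Gauduchon class. If $M$ has one, then $c_*(\fa,\sigma)<\infty$ for all $\fa$ and $\sigma$.
\end{cor}

One would like the answer to depend on $\sigma$ only through its integral, as it does in Yau's theorem. Taking the infimum over the same currents, set
\begin{equation}\label{defM}
\fM(\fa)=\inf_T\left(\frac{(T\cdot\fa)^n}{\int_M\Tac^n}\right)^{\frac{1}{n-1}}.
\end{equation}

\begin{thm}\label{main2}
Suppose that $n\leq 4$, or that $M$ is in class $\mathcal{C}$, or more generally that $M$ has linear mass growth in the sense of Definition \ref{lmg}. Let $\fa$ be a Gauduchon class and $\sigma$ a volume form. Then \eqref{eq} can be solved if and only if either
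\[ \int_M\sigma<\fM(\fa), \]
or $\int_M\sigma=\fM(\fa)$ and $\fa=[\kappa^{n-1}]$ for a K\"ahler metric $\kappa$.
\end{thm}

Several comments on these results follow.\\

\noindent (1) Two metrics have the same Chern-Ricci form exactly when their volume forms differ by a constant factor. So Corollary \ref{range} gives the total volumes of all the Gauduchon metrics in $\fa$ with a given Chern-Ricci form. They always fill an interval.\\

\noindent (2) On the manifolds of Theorem \ref{main2}, every Gauduchon metric satisfies $\int_M\omega^n\leq\fM([\omega^{n-1}])$. The bound is optimal in each class, and equality holds exactly for K\"ahler metrics.\\

\noindent (3) If $M$ is K\"ahler and $n\geq 3$, then Gauduchon classes contain balanced metrics by \cite{To}, and Theorem \ref{main2} is essentially due to Wang. Our proofs do not use the Morse inequality of \cite{To}.\\

\noindent (4) Every volume form occurs in every Gauduchon class on non-K\"ahler surfaces, on Calabi-Eckmann manifolds, and on non-K\"ahler compact quotients of Lie groups with invariant complex structure. See Proposition \ref{examples}.\\

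\noindent (5) We expect the same for every $M$ outside class $\mathcal{C}$. By Corollary \ref{range}, this is equivalent to Boucksom's conjecture \cite[Section 4.4]{Bo} that only manifolds in class $\mathcal{C}$ carry closed positive currents of positive volume. It would make the hypothesis on $M$ in Theorem \ref{main2} unnecessary. We do not prove this conjecture, and for $n\geq 5$ we do not know how to remove that hypothesis. Theorem \ref{main1} and Corollary \ref{range} hold without it, and so does the sufficiency of the condition $\int_M\sigma<\fM(\fa)$.\\

The existence proof begins with a Hahn-Banach argument of the kind used by Lamari \cite{La}. A version involving $\Tac^n$, which runs in the dual direction, appears in \cite{To}. We use a theorem of De Philippis and Rindler \cite{DR} to show that the singular part of the separating current plays no role. This produces a metric whose volume form is too large. Adding rapidly oscillating exact forms gives one whose volume form is too small, and we interpolate between the two with the equation of \cite{STW}. These last two steps follow the same pattern as \cite[Section 3]{W1} in the balanced case.

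Theorem \ref{main2} also needs an upper bound for $\int_M\Tac^n$ by a Morse-type integral. Such bounds were studied by Demailly \cite{De2}, and on non-K\"ahler manifolds by Ko\l odziej and Tosatti \cite{KT} and L. Zhang \cite{Zh}. The difficulty is that Monge-Amp\`ere masses need not be bounded, as Xia and K. Zhang showed on a Hopf threefold \cite{XZ}.

Section \ref{sec:bg} collects the tools and states two technical results, Theorems \ref{exist} and \ref{morse}. They are proved in sections \ref{sec:exist} and \ref{sec:morse}. The results above are deduced from them in section \ref{sec:last}.

\section{Background and the technical statements}\label{sec:bg}

We fix a Gauduchon metric $\alpha$ on $M$. Let $\omega_0=\mn\sum_i e^i\wedge\ov{e^i}$ be any Hermitian metric, written in a local unitary coframe. The matrix of an $(n-1,n-1)$ form $\Omega$ is defined by
\[ n\,\Omega\wedge\mn e^i\wedge\ov{e^j}=\Omega^{i\ov{j}}\,\omega_0^n, \]
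so that $\omega_0^{n-1}$ has the identity matrix. Inequalities between real $(n-1,n-1)$ forms refer to these Hermitian matrices. If $\Omega>0$ then $\Omega=\omega^{n-1}$ for a unique Hermitian metric $\omega$ \cite{Mi}, and we write
\[ V(\Omega):=\omega^n=\det(\Omega^{i\ov{j}})^{\frac{1}{n-1}}\,\omega_0^n. \]
Thus $V$ is increasing and homogeneous of degree $n/(n-1)$. Since $\det^{1/n}$ is concave, the condition $V(\Omega)>\sigma$ is convex in $\Omega>0$.

For a semipositive $(1,1)$ form $\tau$, the arithmetic-geometric mean inequality reads
\begin{equation}\label{amgm}
\tau\wedge\omega^{n-1}\geq\left(\frac{\tau^n}{\omega^n}\right)^{1/n}\omega^n,
\end{equation}
with equality only if $\tau$ is a multiple of $\omega$. Hence if $\omega$ is Gauduchon, $[\omega^{n-1}]=\fa$ and $\omega^n\geq\sigma$, then every closed positive $(1,1)$ current satisfies
\begin{equation}\label{basic}
T\cdot\fa=\int_M T\wedge\omega^{n-1}\geq\int_M\Tac\wedge\omega^{n-1}\geq I_\sigma(T).
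\end{equation}

\begin{defn}
A \emph{subsolution} of \eqref{eq} is a smooth representative $\Omega>0$ of $\fa$ with $V(\Omega)>\sigma$ at every point.
\end{defn}

\begin{thm}\label{exist}
If condition {\rm (a)} of Theorem \ref{main1} holds, then \eqref{eq} has a subsolution. If \eqref{eq} has a subsolution, then it has a solution.
\end{thm}

The proof relies on the following two known results. For a smooth real function $u$ put
\[ Du=\ddbar u\wedge\alpha^{n-2}+\mathrm{Re}\left(\mn\de u\wedge\db(\alpha^{n-2})\right). \]
Then $Du=\de\gamma+\ov{\de\gamma}$ with $\gamma=\frac{\mn}{2}\db u\wedge\alpha^{n-2}$.

\begin{thm}[{\cite[Theorem 1.4]{STW}}]\label{stw}
Fix a volume form $\sigma$. For each smooth $(n-1,n-1)$ form $\Omega>0$ there is a unique constant $c(\Omega)>0$ for which
\[ \Omega+Du>0,\qquad V(\Omega+Du)=c(\Omega)\,\sigma \]
has a smooth solution $u$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{DR}}, for the operator $d$]\label{dr}
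Let $T$ be a closed real $2$-form with measure coefficients on an open subset of $\mathbb{R}^N$, with polar decomposition $T=\tau|T|$. At almost every point $x$ for the singular part of $|T|$, there is a real covector $\xi\neq0$ with $\xi\wedge\tau(x)=0$.
\end{thm}

We turn to the hypothesis of Theorem \ref{main2}.

\begin{defn}\label{lmg}
The manifold $M$ has \emph{linear mass growth} if there is a constant $C$ such that
\[ \int_M(\alpha+\ddbar f)^{n-2}\wedge\alpha^2\leq C(1+\osc f) \]
for all smooth $f$ with $\alpha+\ddbar f\geq0$.
\end{defn}

Any two Hermitian metrics are comparable, so by rescaling $f$ we see that this does not depend on $\alpha$.

\begin{lem}\label{cases}
If $n\leq4$ or $M$ is in class $\mathcal{C}$, then $M$ has linear mass growth.
\end{lem}

\begin{proof}
For $n=2,3$ the integral is $\int_M\alpha^n$. For $n=4$, normalize $\sup_M f=0$. Since $\alpha$ is Gauduchon, the integral equals
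\[ \int_M\alpha^4+\int_M f\,\ddbar f\wedge\ddbar(\alpha^2). \]
The last term is at most $C\osc f\int_M(2\alpha+\ddbar f)\wedge\alpha^3=2C\osc f\int_M\alpha^4$.

If $M$ is in class $\mathcal{C}$, take a modification $\pi:M'\to M$ with a K\"ahler metric $\kappa\geq\pi^*\alpha$. The integral is then at most $\int_{M'}(\kappa+\ddbar\pi^*f)^{n-2}\wedge\kappa^2=\int_{M'}\kappa^n$.
\end{proof}

For a smooth real $(1,1)$ form $\theta$, let $\theta^n_+$ be $\theta^n$ where $\theta\geq0$ and zero elsewhere. This is a continuous function of the value of $\theta$ at each point.

\begin{thm}\label{morse}
Suppose that $M$ has linear mass growth. Let $\theta$ be a smooth closed real $(1,1)$ form and let $T=\theta+\ddbar u$ be a positive current. Then
\[ \int_M\Tac^n\leq\int_M\theta^n_+. \]
\end{thm}

Two more known results enter here. The first is Demailly's regularization \cite{De1}, with the almost everywhere convergence added by Boucksom \cite[Section 2]{Bo}.

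\begin{thm}\label{reg}
Let $T=\theta+\ddbar u\geq0$ with $\theta$ smooth and closed and $\sup_Mu=0$. There are quasi-plurisubharmonic functions $u_j$ with $\sup_Mu_j=0$, and numbers $\delta_j\to0$, such that:
\begin{itemize}
\item[(i)] $u_j$ is smooth off a proper analytic set, along which it tends to $-\infty$;
\item[(ii)] $\theta+\ddbar u_j\geq-\delta_j\alpha$;
\item[(iii)] $u_j\to u$ and $\theta+\ddbar u_j\to\Tac$ almost everywhere.
\end{itemize}
\end{thm}

\begin{thm}[Cherrier \cite{Ch}]\label{cherrier}
Given a Hermitian metric $\beta$, a volume form $\mu$ and a constant $A>0$, there is a smooth function $v$ with $\beta+\ddbar v>0$ and $(\beta+\ddbar v)^n=e^{Av}\mu$.
\end{thm}

\section{Proof of the existence theorem}\label{sec:exist}

This section proves Theorem \ref{exist} in three steps.

\subsection*{$\bullet$ Finding a subsolution}
In the Banach space of continuous real $(n-1,n-1)$ forms, the set
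\[ U=\{\Omega\ |\ \Omega>0,\ V(\Omega)>\sigma\} \]
is open, convex and nonempty. Suppose that there is no subsolution. Then $U$ misses the affine space of smooth representatives of $\fa$. The Hahn-Banach theorem gives a nonzero real $(1,1)$ current $T$ with measure coefficients such that
\begin{equation}\label{hb}
\int_MT\wedge\Omega\geq\int_MT\wedge\Phi
\end{equation}
for all $\Omega\in U$ and all smooth representatives $\Phi$ of $\fa$.

The right hand side is bounded above on an affine space, so it is constant. Thus $T$ annihilates $\de\gamma+\ov{\de\gamma}$ for all $\gamma$. Replacing $\gamma$ by $\mn\gamma$ shows that $T$ annihilates $\de\gamma$, and so $T$ is closed. Adding a semipositive form to an element of $U$ gives an element of $U$, so $T$ is positive. By continuity, \eqref{hb} now implies
\begin{equation}\label{hb2}
T\cdot\fa\leq\int_MT\wedge\omega^{n-1}
\end{equation}
for every continuous Hermitian metric $\omega$ with $\omega^n=\sigma$.

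Let $m$ be the measure $T\wedge\alpha^{n-1}$. There is a Borel $(1,1)$ form $\tau$ with $0\leq\tau\leq C\alpha$ such that
\[ \int_MT\wedge\Omega=\int_M\frac{\tau\wedge\Omega}{\sigma}\,dm \]
for all continuous $\Omega$. Choose continuous forms $\tau_k$ with $0\leq\tau_k\leq C\alpha$ which converge to $\tau$ $m$-almost everywhere. For instance, approximate $\tau$ in $L^1(m)$, pass to a subsequence and truncate the eigenvalues. Given $\ve>0$, apply \eqref{hb2} to
\[ \omega_k=\left(\frac{\sigma}{(\tau_k+\ve\alpha)^n}\right)^{1/n}(\tau_k+\ve\alpha). \]
By dominated convergence,
\[ T\cdot\fa\leq\lim_{k\to\infty}\int_M\frac{(\tau+\ve\alpha)\wedge\omega_k^{n-1}}{\sigma}\,dm=\int_M\left(\frac{(\tau+\ve\alpha)^n}{\sigma}\right)^{1/n}dm. \]
Letting $\ve\to0$ gives
\begin{equation}\label{hb3}
T\cdot\fa\leq\int_M\left(\frac{\tau^n}{\sigma}\right)^{1/n}dm.
\end{equation}

Write $m=f\sigma+m_s$ with $m_s$ singular, so that $\Tac=f\tau$. In a chart, $m$ is comparable to $|T|$ and $\tau$ is a positive multiple of the polar of $T$. By Theorem \ref{dr}, at $m_s$-almost every point $\tau$ is divisible by a nonzero covector, and hence $\tau\wedge\tau=0$. As $n\geq2$, the measure $m_s$ contributes nothing to \eqref{hb3}. We are left with $T\cdot\fa\leq I_\sigma(T)$, so (a) fails. This proves the first assertion of Theorem \ref{exist}.

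\subsection*{$\bullet$ Lowering the volume form}

\begin{lem}\label{lower}
Given a smooth $(n-1,n-1)$ form $\Omega>0$ and a volume form $\sigma$, there is a smooth $\gamma$ such that $\Omega'=\Omega+\de\gamma+\ov{\de\gamma}$ satisfies $\Omega'>0$ and $V(\Omega')<\sigma$.
\end{lem}

\begin{proof}
Write $\Omega=\omega^{n-1}$. On a chart with coordinates $z^i$, the Gram-Schmidt process gives a smooth unitary coframe $e^i$ for $\omega$ with $dz^1=re^1$, where $r>0$. The matrix of the form
\[ \Phi=(n-1)\mn\,e^1\wedge\ov{e^2}\wedge\omega^{n-2} \]
has the single nonzero entry $\Phi^{2\ov{1}}=-1$. Let $s$ be a smooth function with compact support in the chart and $0\leq s<1$. Put $E_N=e^{\mn N(z^1+\ov{z}^1)}$, which has modulus one, and
\[ \gamma_N=\frac{(n-1)s}{Nr}\,E_N\,\ov{e^2}\wedge\omega^{n-2}. \]
Then $\de\gamma_N=sE_N\Phi+O(1/N)$ uniformly. So up to an error $O(1/N)$, the matrix of $\Omega_N=\Omega+\de\gamma_N+\ov{\de\gamma_N}$ has eigenvalues $1+s,1-s,1,\dots,1$. It follows that $\Omega_N>0$ for large $N$, and that
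\[ V(\Omega_N)\to(1-s^2)^{\frac{1}{n-1}}V(\Omega) \]
uniformly on $M$.

Now cover $M$ by compact sets $K_1,\dots,K_q$, each inside a chart, and let $\delta>0$. If $s$ is close to $1$ on $K_l$ and $N$ is large, the construction multiplies the volume form by at most $\delta$ on $K_l$, and by at most $2$ everywhere. Carry it out for $l=1,\dots,q$ in turn. The resulting form satisfies $V(\Omega')\leq2^{q-1}\delta\,V(\Omega)$, which is less than $\sigma$ for small $\delta$.
\end{proof}

\subsection*{$\bullet$ Adjusting the constant}
We need two properties of the constant $c(\Omega)$ of Theorem \ref{stw}. At a maximum of $u$ we have $Du\leq0$, and at a minimum we have $Du\geq0$. Since $V$ is increasing,
\begin{equation}\label{minmax}
\min_M\frac{V(\Omega)}{\sigma}\leq c(\Omega)\leq\max_M\frac{V(\Omega)}{\sigma}.
\end{equation}
Next, suppose that $\Omega\leq\lambda\Omega'$ for a constant $\lambda>0$, and let $u,u'$ be the corresponding solutions. At a maximum of $u-\lambda u'$ we have $\Omega+Du\leq\lambda(\Omega'+Du')$. Therefore
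\[ c(\Omega)\leq\lambda^{\frac{n}{n-1}}c(\Omega'). \]
This shows that $c(\Omega)$ depends continuously on $\Omega$ in the uniform topology.

Let $\Omega_0$ be a subsolution. Lemma \ref{lower} gives a representative $\Omega_1>0$ of $\fa$ with $V(\Omega_1)<\sigma$. By \eqref{minmax} we have $c(\Omega_0)>1>c(\Omega_1)$. Hence $c(\Omega_t)=1$ for some $\Omega_t=(1-t)\Omega_0+t\Omega_1$ with $0<t<1$. If $u$ is the corresponding solution, then $\omega^{n-1}=\Omega_t+Du$ represents $\fa$, and $\omega^n=\sigma$. This completes the proof of Theorem \ref{exist}.

\section{Proof of the volume estimate}\label{sec:morse}

Here we prove Theorem \ref{morse}. We move from $u$ to the envelope of the zero function through $p$ envelopes, whose obstacles differ by $O(1/p)$. Each envelope is replaced by the solution of a Monge-Amp\`ere equation, following an idea of Berman \cite{Be} which is also used in \cite{KT}. Torsion causes a loss of mass at each step. Linear mass growth makes this loss $O(1/p^2)$, so the total loss tends to zero.

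\subsection*{$\bullet$ Choice of parameters}
Normalize $\sup_Mu=0$ and scale $\alpha$ so that $-\alpha\leq\theta\leq\alpha$. From now on $C$ denotes constants which depend only on $M$ and $\alpha$.

Fix a smooth convex function $\rho$ with $\rho(x)=x$ for $x\geq0$ and $\rho(x)=-1$ for $x\leq-2$, and put $\rho_s(x)=\rho(x+s)-s$. Then $0\leq\rho_s'\leq1$ and $\rho_s(x)\geq x$, and $\rho_s$ is nonincreasing in $s$. Also $\rho_s(x)=x$ for $x\geq-s$, while $\rho_s(x)=-s-1$ for $x\leq-s-2$.

Take $L\geq1$, an integer $p\geq L+1$ and $\ve>0$. Set
\[ a=\frac{L+1}{p},\qquad \ve_i=2^i\ve\quad(0\leq i\leq p),\qquad t=\frac{a}{\ve_p},\qquad R=\frac{13a}{\ve}. \]
We take $\ve$ so small that $t>L+2$. Then $a\leq1$, $\ve_p\leq1$ and $R>t$. Let $u_j$ be as in Theorem \ref{reg}, with $j$ so large that $\delta_j<\ve$, and define the smooth functions
\[ \phi=\rho_{R+1}(u_j),\qquad h_i=\Big(1-\frac ip\Big)\rho_L(u_j). \]
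They satisfy
\[ u_j\leq\phi\leq h_0,\qquad h_{i-1}\leq h_i\leq h_{i-1}+a,\qquad h_p=0,\qquad\ddbar\phi\geq-2\alpha. \]
Since $\ddbar u_j\geq-2\alpha$ and $\sup_Mu_j=0$, the $L^1$ norm of $u_j$ is at most $C$. Hence
\begin{equation}\label{small}
\int_{\{\phi\leq-t\}}\alpha^n\leq\frac Ct.
\end{equation}

Choose a smooth function $0\leq\Lambda\leq3$ which vanishes on $\{\phi\geq-R\}$ and equals $3$ on $\{\phi\leq-R-1\}$. Put
\[ \chi_i=\theta+(\ve_i+\Lambda)\alpha\leq5\alpha. \]
We have $\chi_0+\ddbar\phi>0$. Indeed, on $\{u_j>-R-1\}$ we have $\phi=u_j$, and elsewhere we have $\Lambda=3$.

\subsection*{$\bullet$ The approximate envelopes}
For $1\leq i\leq p$ choose a volume form $\mu_i$ with
\[ (\chi_i+\ddbar h_i)_+^n\leq\mu_i\leq(\chi_i+\ddbar h_i)^n_++\ve\alpha^n. \]
Let $v_0=\phi$ and $\beta_0=\chi_0+\ddbar\phi$. For $i=1,\dots,p$ in turn, use Theorem \ref{cherrier} with the background metric $\chi_i+\ddbar\phi$ to solve
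\begin{equation}\label{ma}
\beta_i:=\chi_i+\ddbar v_i>0,\qquad\beta_i^n=e^{A_i(v_i-h_i)}\mu_i,
\end{equation}
where $A_i$ is a large constant. At a maximum of $v_i-h_i$ we have $0<\beta_i\leq\chi_i+\ddbar h_i$, so $\beta_i^n\leq\mu_i$ there. This gives
\begin{equation}\label{upper}
v_i\leq h_i\quad\text{and}\quad\beta_i^n\leq\mu_i\quad\text{on }M.
\end{equation}
At a minimum of $v_i-v_{i-1}$ we have $\beta_i\geq\beta_{i-1}$. Since $v_{i-1}\leq h_i$, at that point
\[ v_i-v_{i-1}\geq v_i-h_i\geq\frac{1}{A_i}\log\min_M\frac{\beta_{i-1}^n}{\mu_i}. \]
We can therefore fix $A_i$ so large that
\begin{equation}\label{lowerb}
v_i\geq v_{i-1}-a\quad\text{and}\quad e^{-A_ia}\int_M\mu_i\leq\ve.
\end{equation}
In particular $v_i\geq\phi-L-1$ for all $i$.

The masses that we will compare are
\[ m_i=\int_{B_i}\beta_i^n,\qquad B_i=\{v_i>h_i-a\}\cap\{\phi>-t\},\qquad 0\leq i\leq p. \]
For $i\geq1$, little of the mass of $\beta_i^n$ lies outside $B_i$. The set $\{v_i\leq h_i-a\}$ carries mass at most $\ve$, by \eqref{ma} and \eqref{lowerb}. Near $\{\phi\leq-t\}$ we have $u_j<-L-2$, so $h_i$ is constant there and $\mu_i\leq C\alpha^n$. Thus \eqref{small} and \eqref{upper} give
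\begin{equation}\label{tail}
\int_M\beta_i^n\leq m_i+\ve+\frac Ct,\qquad1\leq i\leq p.
\end{equation}

\subsection*{$\bullet$ The loss of mass in one step}
We claim that for $1\leq i\leq p$,
\begin{equation}\label{step}
m_{i-1}\leq\int_M\beta_i^n+C(a^2+L\ve_p).
\end{equation}

To see this, consider
\[ w=v_{i-1}+\tfrac12\ve_{i-1}\phi+3a. \]
Since $\chi_i-\chi_{i-1}=\ve_{i-1}\alpha$ and $\ddbar\phi\geq-2\alpha$, we have $\chi_i+\ddbar w\geq\beta_{i-1}$. On $B_{i-1}$, using $\ve_{i-1}t\leq a$, we get $w>h_{i-1}+a\geq h_i\geq v_i$. On all of $M$, \eqref{lowerb} gives
\begin{equation}\label{wv}
w-v_i\leq4a+\tfrac12\ve_{i-1}\phi\leq4a.
\end{equation}
Define
\[ g=a+a\rho\Big(\frac{w-v_i}{a}\Big),\qquad\beta=\beta_i+\ddbar g. \]
The convexity of $\rho$ gives $\beta\geq(1-\rho')\beta_i+\rho'(\chi_i+\ddbar w)>0$. On the open set $B_{i-1}$ we have $g=a+w-v_i$, and so $\beta\geq\beta_{i-1}$ there. Integrating by parts,
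\begin{equation}\label{parts}
m_{i-1}\leq\int_M\beta^n=\int_M\beta_i^n+\sum_{k=0}^{n-1}\int_Mg\,\ddbar\big(\beta^k\wedge\beta_i^{n-1-k}\big).
\end{equation}

The function $g$ vanishes where $w-v_i\leq-2a$. So by \eqref{wv},
\begin{equation}\label{suppg}
0\leq g\leq5a,\qquad\supp g\subset\Big\{\phi\geq-\frac{12a}{\ve_{i-1}}\Big\}\subset\{\phi>-R\}.
\end{equation}
On $\{\phi>-R\}$ we have $\Lambda=0$, and since $\theta$ is closed, $d\beta=d\beta_i=\ve_i\,d\alpha$. On this set $\ddbar(\beta^k\wedge\beta_i^{n-1-k})$ is therefore a sum of terms of two kinds. One is $\ve_i\ddbar\alpha$ times $n-2$ factors taken from $\{\beta,\beta_i\}$. The other, present only if $n\geq3$, is $\ve_i^2\mn\de\alpha\wedge\db\alpha$ times $n-3$ such factors. The coefficients of a product of positive $(1,1)$ forms are bounded by a multiple of its trace. Hence
\begin{equation}\label{torsion}
\big|\ddbar(\beta^k\wedge\beta_i^{n-1-k})\big|\leq C\ve_i\,(\alpha+\beta+\beta_i)^{n-2}\wedge\alpha^2\quad\text{on }\supp g.
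\end{equation}

Put $f=2v_i+g$. Then $f\leq5$ and
\[ 0<\alpha+\beta+\beta_i\leq11\alpha+\ddbar f \]
on $M$. By \eqref{suppg} and $v_i\geq\phi-L-1$, we have $f>-s$ on $\supp g$, where $s=24a/\ve_{i-1}+2L+3$. So $\rho_s(f)$ agrees with $f$ near $\supp g$. It satisfies $11\alpha+\ddbar\rho_s(f)\geq0$, and its oscillation is at most $s+6$. Applying linear mass growth to $\rho_s(f)/11$, we obtain
\[ \int_{\supp g}(\alpha+\beta+\beta_i)^{n-2}\wedge\alpha^2\leq C\Big(\frac{a}{\ve_{i-1}}+L\Big). \]
With \eqref{suppg} and \eqref{torsion}, this bounds the sum in \eqref{parts} by
\[ Ca\ve_i\Big(\frac{a}{\ve_{i-1}}+L\Big)\leq C(a^2+L\ve_p), \]
which proves \eqref{step}.

\subsection*{$\bullet$ Passing to the limit}
Combining \eqref{tail} and \eqref{step} and summing over $i$ gives
\[ m_0\leq m_p+Cp\Big(a^2+L\ve_p+\frac1t\Big). \]
Recall that $h_p=0$ and that $\Lambda$ vanishes outside $\{\phi\leq-t\}$. So by \eqref{upper} and \eqref{small},
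\[ m_p\leq\int_M\mu_p\leq\int_M(\theta+\ve_p\alpha)^n_++C\Big(\ve+\frac1t\Big). \]
The set $\{u_j>-L\}$ lies in $B_0$, and $\beta_0=\theta+\ve\alpha+\ddbar u_j>0$ on it. Since $1/t=\ve_p/a$, we arrive at
\[ \int_{\{u_j>-L\}}(\theta+\ve\alpha+\ddbar u_j)^n\leq\int_M(\theta+\ve_p\alpha)_+^n+Cp\Big(a^2+L\ve_p+\frac{\ve_p}{a}\Big). \]
The right hand side does not depend on $j$. Let $j\to\infty$, using Fatou's lemma and Theorem \ref{reg}(iii), and then let $\ve\to0$. This yields
\[ \int_{\{u>-L\}}\Tac^n\leq\int_M\theta_+^n+\frac{C(L+1)^2}{p}. \]
Finally let $p\to\infty$ and then $L\to\infty$. Theorem \ref{morse} follows.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{main1}]
If (a) holds, then Theorem \ref{exist} gives a solution. A K\"ahler solution $\omega$ would satisfy $I_\sigma(\omega)=\int_M\sigma=\omega\cdot\fa$, so in case (a) there is none.

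If (b) holds, then Yau's theorem gives a K\"ahler metric $\kappa'=\kappa+\ddbar u$ with volume form $\sigma$, and $(\kappa')^{n-1}$ represents $\fa$. Let $\omega$ be any solution. Equality holds in \eqref{basic} for $T=\kappa'$, so $\kappa'$ is conformal to $\omega$. The two metrics have the same volume form, and therefore $\omega=\kappa'$.

It remains to show that if $\omega$ solves \eqref{eq} and (a) fails, then (b) holds. In this situation equality holds throughout \eqref{basic} for some $T\neq0$. Then $T$ has no singular part, and the equality case of \eqref{amgm} gives $T=g\omega$ for a nonzero function $g\geq0$ in $L^1$. Define a smooth $1$-form $\vartheta$ by $d\omega\wedge\omega^{n-2}=\vartheta\wedge\omega^{n-1}$. Wedging the equation $d(g\omega)=0$ with $\omega^{n-2}$ gives
\[ dg=-g\vartheta \]
in the sense of distributions. By induction all derivatives of $g$ lie in $L^1$, so $g$ is smooth. Along any path $g$ solves a linear ordinary differential equation, so it has no zeros. Thus $g\omega$ is a K\"ahler metric, and in particular a Gauduchon metric conformal to $\omega$. By \cite{Ga0}, $g$ is constant. Hence $\omega$ is K\"ahler, and (b) holds with $\kappa=\omega$.
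\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
We have $I_{c\sigma}=c^{(n-1)/n}I_\sigma$. So \eqref{basic} shows that
\begin{equation}\label{cstar}
c\leq c_*\quad\text{whenever $\fa$ has a representative $\Omega>0$ with $V(\Omega)\geq c\sigma$.}
\end{equation}
In particular $c_*>0$.

Since $\fa$ is a Gauduchon class, $T\cdot\fa>0$ for every nonzero closed positive $T$. Hence (a) holds for $c\sigma$ when $c<c_*$. Conversely, if (a) holds for $c\sigma$, then Theorem \ref{exist} gives a subsolution. Its volume form is at least $c'\sigma$ for some $c'>c$, so $c<c_*$ by \eqref{cstar}.

Condition (b) holds for some multiple $c\sigma$ exactly when $\fa=[\kappa^{n-1}]$ with $\kappa$ K\"ahler. For that $c$ there is a solution and (a) fails, so $c=c_*$. The corollary now follows from Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Corollary \ref{range}, it is enough to show that
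\begin{equation}\label{goal}
c_*(\fa,\sigma)\int_M\sigma=\fM(\fa).
\end{equation}
H\"older's inequality gives $I_\sigma(T)^n\leq(\int_M\Tac^n)(\int_M\sigma)^{n-1}$. So on any $M$, the left hand side of \eqref{goal} is at least $\fM(\fa)$.

For the reverse inequality, let $\omega$ be a Gauduchon metric with $[\omega^{n-1}]=\fa$, and let $T$ be a closed positive $(1,1)$ current. Write $T=\theta+\ddbar u$ with $\theta$ smooth and closed. Since $\omega$ is Gauduchon, the image of the operator $f\mapsto\ddbar f\wedge\omega^{n-1}$ consists of all real $(n,n)$ forms with integral zero \cite{Ga0}. We can therefore choose $\theta$ so that
\[ \theta\wedge\omega^{n-1}=\lambda\omega^n,\qquad\lambda=\frac{T\cdot\fa}{\int_M\omega^n}. \]
By \eqref{amgm} we have $\theta^n_+\leq\lambda^n\omega^n$. Lemma \ref{cases} and Theorem \ref{morse} then give
\[ \int_M\Tac^n\leq\lambda^n\int_M\omega^n=\frac{(T\cdot\fa)^n}{\left(\int_M\omega^n\right)^{n-1}}. \]
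As $T$ is arbitrary, $\int_M\omega^n\leq\fM(\fa)$. By Corollary \ref{range} we may take $\omega^n=c\sigma$ for any $c<c_*$, and \eqref{goal} follows.
\end{proof}

We finish with the examples mentioned in the introduction. One says that $M$ has the \emph{bounded mass property} if $\int_M(\alpha+\ddbar f)^n$ is bounded over all smooth $f$ with $\alpha+\ddbar f\geq0$. All surfaces have it, and a surface in class $\mathcal{C}$ is K\"ahler.

\begin{prop}\label{examples}
In each of the following cases, \eqref{eq} can be solved for every Gauduchon class $\fa$ and every volume form $\sigma$.
\begin{itemize}
\item[(i)] $M$ has the bounded mass property and is not in class $\mathcal{C}$.
\item[(ii)] $M$ carries a smooth $d$-exact semipositive $(n-1,n-1)$ form $S$ which is nonzero almost everywhere.
\item[(iii)] $M$ is not K\"ahler and $M=\Gamma\backslash G$, where $G$ is a Lie group with a left-invariant complex structure and $\Gamma$ is a discrete subgroup.
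\end{itemize}
\end{prop}

\begin{proof}
By Corollary \ref{range} we need only rule out a closed positive current $T$ of positive volume. In case (i) this is the main theorem of Boucksom, Guedj and Lu \cite{BGL}: a manifold with the bounded mass property which carries such a current is in class $\mathcal{C}$.

In case (ii) we have $0=\int_MT\wedge S\geq\int_M\Tac\wedge S$, so $\Tac$ is degenerate almost everywhere.

In case (iii) we use Belgun's symmetrization \cite{Bel}. The group $G$ is unimodular, so left-invariant vector fields are divergence-free for the invariant volume $d\nu$ on $M$. For such fields $X,Y$ put $\kappa(X,Y)=\int_MT(X,Y)\,d\nu$. Integrating Cartan's formula for $dT$ shows that the invariant $(1,1)$ form $\kappa$ is closed. If $\Tac>0$ on a set of positive measure, then $\kappa>0$, and $M$ would be K\"ahler.
\end{proof}

Case (ii) covers the Calabi-Eckmann manifolds $S^{2k+1}\times S^{2l+1}$. There we take $S$ to be the pullback of a volume form on $\mathbb{CP}^k\times\mathbb{CP}^l$, which is exact because $H^{2n-2}(M,\mathbb{R})=0$.

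\end{document}
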